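\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\FF{\mathbb F}
\def\LL{\mathcal L}
\def\Ker{{\sf Ker}}
\def\Aut{{\sf Aut}}
\def\lk{{\sf lk}}
\def\epi{\twoheadrightarrow}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Right exact completion of link groups]{Right exact completion distinguishes links with the same pronilpotent completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanov and Mikhailov used the right exact completion $\ZZ_\infty\pi_1$ to divide a family of closed $3$-manifolds with a common pronilpotent completion $\widehat{\pi}_1$ into two classes, and asked for an invariant that does the same for links. We prove that $\ZZ_\infty\pi_1$ is itself such an invariant. There are $m$-component links in $S^3$ with isomorphic $\widehat\pi_1$ and non-isomorphic $\ZZ_\infty\pi_1$ if and only if $m\geq 3$. For $m=3$ we obtain arbitrarily large finite families. For every $m\geq4$ we obtain an infinite family, whose members also have equal Milnor invariants. We also construct an infinite family of closed $3$-manifolds with the least possible first Betti number. All the examples can be taken hyperbolic.
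\end{abstract}

\maketitle

\section*{\bf Introduction}

Let $\nu_nG=G/\gamma_{n+1}G$ be the lower central quotients of a group $G$, and let $\widehat G=\varprojlim\nu_nG$. In \cite{IM} Ivanov and Mikhailov study the {\it right exact $\ZZ$-completion}
$$\ZZ_\infty G=\pi_1(\ZZ_\infty BG),$$
defined by means of the Bousfield--Kan completion \cite{BK}. Both $\widehat{\pi_1X}$ and $\ZZ_\infty\pi_1X$ are preserved by homology equivalences, hence by homology cobordism of manifolds and by concordance of links. For finitely generated groups the second invariant determines the first, because $\widehat G\cong\ZZ_\infty G/\gamma_\omega$.

The main theorem of \cite{IM} shows that the converse fails. The torus bundles $X_k$ with monodromy $\left(\begin{smallmatrix}-1&k\\0&-1\end{smallmatrix}\right)$, $k$ odd, have a common $\widehat\pi_1$, while $\ZZ_\infty\pi_1X_k\not\cong\ZZ_\infty\pi_1X_l$ for $kl\not\equiv\pm1\pmod 8$. These manifolds give exactly two groups $\ZZ_\infty\pi_1$ (Remark \ref{rem_two}). The question behind \cite{IM}, which goes back to Milnor \cite{Milnor}, asks for a concordance invariant that separates {\it links} with the same pronilpotent completion. It is left open there. We show that $\ZZ_\infty\pi_1$ answers it, and we find the exact number of components that is needed (see Theorems \ref{th_four}, \ref{th_three} and \ref{th_two}). For a link, $\pi_1$ means the fundamental group of its exterior.

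\medskip

\noindent{\bf Theorem.} {\it The following holds for $m$-component links in $S^3$.
\begin{enumerate}
\item For every $m\geq4$ there are infinitely many hyperbolic links with isomorphic $\widehat\pi_1$, equal $\bar\mu$-invariants and pairwise non-isomorphic $\ZZ_\infty\pi_1$.
\item For $m=3$ there are arbitrarily large finite families of hyperbolic links with isomorphic $\widehat\pi_1$ and pairwise non-isomorphic $\ZZ_\infty\pi_1$.
\item For $m\leq2$ the map $\ZZ_\infty\pi_1\to\widehat\pi_1$ is always an isomorphism.
\end{enumerate}}

\medskip

For closed manifolds we replace two classes by infinitely many (see Theorem \ref{th_closed}).

\medskip

\noindent{\bf Theorem.} {\it There are infinitely many closed orientable hyperbolic $3$-manifolds with $b_1=1$, isomorphic $\widehat\pi_1$ and pairwise non-isomorphic $\ZZ_\infty\pi_1$.}

\medskip

\noindent The Betti number is optimal, since $\ZZ_\infty\pi_1\cong\widehat\pi_1$ for rational homology spheres by \cite[Prop.~3.9]{IM}.

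In \cite{IM} the groups $\ZZ_\infty\pi_1X_k$ are solvable and are computed explicitly. We do not compute $\ZZ_\infty G$. We use instead the following fact (see Proposition \ref{prop_lattice}), in which $G^{(p)}$ is the pro-$p$ completion.

\medskip

\noindent{\bf Proposition.} {\it For a finitely generated group $G$, the groups $H_2G$ and $H_2(\ZZ_\infty G)$ have the same image in $\prod_pH_2(G^{(p)})$.}

\medskip

\noindent Each of our constructions moves this image while keeping $\widehat G$ fixed. The main work is to prove that no automorphism of $\widehat G$ moves it back.

The closest work after \cite{IM} is that of Cha and Orr \cite{CO}. They distinguish infinitely many closed $3$-manifolds with the same nilpotent quotients by means of the Vogel--Levine localization. This localization determines $\ZZ_\infty G$, but a difference of localizations need not be visible in $\ZZ_\infty G$. Our use of Turaev's lemma in Section \ref{sec_closed} follows their paper. Ionin and Mikhailov \cite{IoM} construct $4$-manifolds with isomorphic $\ZZ_\infty\pi_1$ that differ at later transfinite stages. Mikhovich \cite{Mikhovich} proves $\ZZ_\infty G\cong\widehat G$ for finitely generated torsion-free one-relator groups, and part (3) above is an analogue of this result. The use of the image of $H_2G$ in the homology of nilpotent quotients goes back to Stallings \cite{Stallings} and Dwyer \cite{Dwyer}.

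We leave two questions open. The first is whether an infinite family exists for $m=3$. The second is whether $\ZZ_\infty\pi_1$ can separate two links whose completions are isomorphic together with their meridians and longitudes. Our isomorphisms of completions do not preserve these elements.

\section{\bf A lattice determined by $\ZZ_\infty G$}

We write $a^b=b^{-1}ab$, $[a,b]=a^{-1}a^b$ and $[a,b,c]=[[a,b],c]$. For a normal subgroup $R$ of $F$ we put $\gamma_1(R,F)=R$ and $\gamma_{n+1}(R,F)=[\gamma_n(R,F),F]$. Let $G=F/R$, where $F$ is free of finite rank. We need the following results of \cite[Prop.~3.3, 3.7, 3.9, 3.13, 3.14]{IM}.
\begin{itemize}
\item[(a)] The map $\ZZ_\infty G\to\widehat G$ is onto. Its kernel is $\varprojlim^1M_nG$, where $M_nG=(R\cap\gamma_{n+1}F)/\gamma_{n+1}(R,F)$. The kernel is trivial if $H_2G$ is finite.
\item[(b)] A homomorphism that is onto on $H_1$ is onto on $\ZZ_\infty$.
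\item[(c)] $\ZZ_\infty G$ is the quotient of $\widehat F$ by the image of $\varprojlim R/\gamma_n(R,F)$.
\item[(d)] The maps $G\to\ZZ_\infty G\to\widehat G$ induce isomorphisms on all $\nu_n$.
\end{itemize}

For a group $G$ with finitely generated $H_1G$ we put $H_2(G^{(p)})=\varprojlim H_2(G/U)$, where $U$ runs over the normal subgroups of $p$-power index. This is the continuous homology of $G^{(p)}$ with coefficients in the $p$-adic integers $\ZZ_p$. It depends only on the tower $(\nu_nG)$, so $\Aut(\widehat G)$ acts on it. If $G$ is finitely presented, Hopf's formula shows that $H_2G\otimes\ZZ_p\to H_2(G^{(p)})$ is onto. Abelianization induces a natural map
$$\kappa:H_2(G^{(p)})\longrightarrow\Lambda^2(H_1G\otimes\ZZ_p).$$
If $N$ is normal of $p$-power index in $G$, then $N^{(p)}$ is the closure of $N$ in $G^{(p)}$.

Commuting elements $a,b$ of a discrete or pro-$p$ group define a class $a\wedge b$ in $H_2$, the image of the generator of $H_2(\ZZ^2)$. It is additive in each variable and invariant under conjugation. In Hopf's formula it is the commutator of lifts of $a$ and $b$, and $\kappa(a\wedge b)$ is the exterior product of their homology classes. The second homology of a link exterior is generated by the classes (meridian)$\wedge$(longitude) of the boundary tori, subject to the single relation that their sum is zero.

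\begin{Definition}
The {\it lattice} $\LL(G)$ is the image of $H_2G$ in $\prod_pH_2(G^{(p)})$.
\end{Definition}

\begin{Proposition}\label{prop_lattice}
If $G$ is finitely generated, then $\LL(\ZZ_\infty G)=\LL(G)$ under the identification {\rm(d)}.
\end{Proposition}

\begin{proof}
Naturality gives $\LL(G)\subseteq\LL(\ZZ_\infty G)$. Write $\ZZ_\infty G=\widehat F/S$ as in (c). The extension $S\to\widehat F\to\ZZ_\infty G$ maps to the central extension
$$1\longrightarrow C_n\longrightarrow F/[R,F]\gamma_{n+2}F\longrightarrow\nu_nG\longrightarrow1,$$
whose transgression $H_2(\nu_nG)\to C_n$ is injective by Hopf's formula.

Take $\xi\in H_2(\ZZ_\infty G)$ and represent its transgression by $s\in S\cap[\widehat F,\widehat F]$. By (c), $s$ is the limit of elements $r_n\in R$ with $r_{n+1}\equiv r_n$ modulo $\gamma_n(R,F)$. So $s$ and $r_2$ have the same image in $C_n$ for every $n$, and $r_2\in R\cap[F,F]$. Thus $r_2$ represents a class in $H_2G$ that has the same image as $\xi$ in every $H_2(\nu_nG)$. Each finite $p$-quotient of $G$ is a quotient of some $\nu_nG$, so the image of $\xi$ lies in $\LL(G)$.
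\end{proof}

\begin{Corollary}\label{cor_lattice}
Let $f:G\to\Pi$ and $f':G'\to\Pi$ be homomorphisms of finitely generated groups that induce isomorphisms on all $\nu_n$. If $\ZZ_\infty G\cong\ZZ_\infty G'$, then some automorphism of $\widehat\Pi$ maps $f_*\LL(G)$ onto $f'_*\LL(G')$.
\end{Corollary}

Call a homomorphism {\it $2$-connected mod $p$} if it is bijective on $H_1(-,\FF_p)$ and onto on $H_2(-,\FF_p)$. This holds if it is bijective on $H_1$ and its cokernel on $H_2$ is finite of order prime to $p$.

\begin{Lemma}\label{lemma_iso}
Let $f:G\to\Pi$ be a homomorphism of finitely generated groups that is onto on $H_1$. Suppose that for every prime $p$ there is a homomorphism $g_p$ out of $\Pi$ such that $g_pf$ is $2$-connected mod $p$. Then $f$ induces isomorphisms on all $\nu_n$.
\end{Lemma}

\begin{proof}
The map $\nu_nf$ is onto because $H_1f$ is. A non-trivial element of the finitely generated nilpotent group $\nu_nG$ survives in a finite $p$-quotient $P$ for some $p$. By the mod $p$ theorem of Stallings \cite[Th.~3.4]{Stallings}, $g_pf$ induces isomorphisms on the quotients by the mod $p$ lower central series. Hence $G\to P$ factors through $\Pi$, and so through $\nu_n\Pi$.
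\end{proof}

\begin{Remark}\label{rem_hyp}
Myers \cite{Myers} proved that every closed oriented $3$-manifold is homology cobordant to a hyperbolic one, and that every link in $S^3$ is concordant to a hyperbolic link. These changes preserve homology, $\widehat\pi_1$, $\ZZ_\infty\pi_1$ and the $\bar\mu$-invariants \cite{Stallings,IM,Casson}. So the examples constructed below can all be made hyperbolic, and we do not mention this again.
\end{Remark}

\section{\bf Links with at most two components}

\begin{Theorem}\label{th_two}
If $G$ is the group of a link in $S^3$ with at most two components, then $\ZZ_\infty G\to\widehat G$ is an isomorphism.
\end{Theorem}

\begin{proof}
For a knot $H_2G=0$, and (a) applies. For two components $H_1G=\ZZ^2$, and $G$ has a Wirtinger presentation of deficiency one. Nielsen transformations bring it to the form
$$G=F/R=\langle x,y,y_1,\dots,y_s\mid r_1,\dots,r_s,r\rangle,\qquad r_i\in y_i\gamma_2F,\quad r\in\gamma_2F.$$
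Let $R'$ be the normal closure of $r_1,\dots,r_s$. Then $H_2(F/R')=0$, so $F(x,y)\to F/R'$ induces isomorphisms on all $\nu_n$ by Stallings' theorem.

Suppose that $r\in R'\gamma_nF$ for all $n$. Then the composite $\ZZ_\infty F(x,y)\to\ZZ_\infty G\to\widehat G$ is an isomorphism. Its first map is onto by (b), and we are done.

Otherwise take the largest $k$ with $r\in R'\gamma_kF$. After multiplying $r$ by an element of $R'$ we have $r\in\gamma_kF$. Let $\mathfrak f=\bigoplus(\gamma_nF/\gamma_{n+1}F)\otimes\QQ$, a free Lie algebra, and let $\rho\in\mathfrak f$ be the class of $r$ in degree $k$. Let $\mathfrak r$ be the ideal generated by $y_1,\dots,y_s,\rho$. By the choice of $k$, the algebra $\mathfrak g=\mathfrak f/\mathfrak r$ is defined on $x,y$ by one non-zero homogeneous relation. Such an algebra has cohomological dimension at most two \cite{Labute}. So the graded $U\mathfrak g$-module $\mathfrak r/[\mathfrak r,\mathfrak r]$ is projective, and hence it is free on its minimal generators $y_1,\dots,y_s,\rho$.

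Let $R''$ be the normal closure of $r$, and put
$$R_n=\gamma_n(R',F)\,\gamma_{n-k+1}(R'',F),$$
where $\gamma_j(R'',F)=R''$ for $j\leq1$. Then $R_n\subseteq\gamma_nF$ and $[R_n,\gamma_jF]\subseteq R_{n+j}$. The Lie algebra $\mathfrak c=\bigoplus(R_n/R_{n+1})\otimes\QQ$ is an $\mathfrak f$-module generated by $r_1,\dots,r_s,r$. The natural epimorphism $\partial:\mathfrak c\to\mathfrak r$ satisfies $[\partial c,c']=[c,c']$. So $\Ker\,\partial$ is central, and $\mathfrak c/[\mathfrak c,\mathfrak c]$ is a $U\mathfrak g$-module whose generators map to a basis of $\mathfrak r/[\mathfrak r,\mathfrak r]$. Thus $\partial$ is an isomorphism on abelianizations. The Lie algebra $\mathfrak r$ is free by the Shirshov--Witt theorem, so $\mathfrak c\cong\mathfrak r\times\Ker\,\partial$. Therefore $\Ker\,\partial=0$.

It follows that each map $R_j/R_{j+1}\to\gamma_jF/\gamma_{j+1}F$ of finitely generated abelian groups has finite kernel. Hence $(R\cap\gamma_nF)/R_n$ is finite for every $n$. Since $\gamma_{n+k}(R,F)\subseteq R_{n+k}\subseteq\gamma_{n+1}(R,F)$, the map $M_{n+k-1}G\to M_nG$ factors through a finite group. The tower $(M_nG)$ is therefore Mittag-Leffler, and (a) finishes the proof.
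\end{proof}

\section{\bf Knots in the exterior of a torus link}\label{sec_block}

All our links are made from one building block. Fix a prime $p$, and let $S$ be the exterior of the torus link $T(2,2p)$. Its group is
$$B=\langle x,y\mid[x,(xy)^p]=1\rangle.$$
The element $h=(xy)^p$ is central, and the meridian--longitude pairs are $(x,hx^{-p})$ and $(y,hy^{-p})$. The manifold $S$ is Seifert fibred over an annulus with one cone point of order $p$, and $h$ is the regular fibre. We put
$$H=H_1B\cong\ZZ^2,\qquad Q=H*\langle z\rangle.$$

Given $u,v\in[B,B]$, embed a wedge of two circles representing $u,v$ in $S$, and thicken it to a punctured torus $\Sigma$ whose boundary $K$ represents $[u,v]$. Let $X$ be the exterior of $T(2,2p)\cup K$, and let $\Gamma=\pi_1X$. We take the base point next to $K$, and we choose the base paths to the first two components in the complement $Y$ of $\Sigma$. This gives meridian--longitude pairs $(x,\ell_1)$, $(y,\ell_2)$, $(z,\lambda)$ in $\Gamma$, the first two of which lift the pairs above. They satisfy
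\begin{equation}\label{eq_boundary}
x\wedge\ell_1+y\wedge\ell_2+z\wedge\lambda=0.
\end{equation}
Moreover $\lambda=[\tilde u,\tilde v]$, where the lifts $\tilde u,\tilde v$ of $u,v$ are push-offs of loops on $\Sigma$.

\begin{Lemma}\label{lemma_pi}
There is an epimorphism $\pi:\Gamma\epi Q$ that fixes $x,y,z$, kills $\tilde u,\tilde v,\lambda$, and sends $\ell_1,\ell_2$ to $y^p,x^p$. It is bijective on $H_1$, and its image on $H_2Q=\ZZ$ is $p\ZZ$. For $N=\Ker\,\pi$ the transgression induces an isomorphism $H_2Q/p\cong N/[N,\Gamma]$.
\end{Lemma}

\begin{proof}
By van Kampen's theorem, $\Gamma$ is obtained from $\pi_1Y$ by adding a generator $z$ that conjugates the two push-offs of each loop on $\Sigma$. These push-offs die under $\pi_1Y\to B\to H$. So this map extends to $\Gamma\to Q$ by $z\mapsto z$. The three boundary tori map to $p\,x\wedge y$, $-p\,x\wedge y$ and $0$. The last claim follows from the five-term exact sequence.
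\end{proof}

The next proof adapts Serre's argument for good groups \cite[I.2.6]{Serre}.

\begin{Lemma}\label{lemma_good}
Let $L$ be the union of $T(2,2p)$ and some knots, each of which represents a non-trivial element of $[B,B]$. Let $E$ be its exterior and $G=\pi_1E$. Then $H_2E\otimes\ZZ_p\to H_2(G^{(p)})$ is an isomorphism.
\end{Lemma}

\begin{proof}
A {\it $p$-cover} is a connected regular cover of $p$-power degree. A composite of $p$-covers is dominated by a $p$-cover. We first show that every $\alpha\in H^2(E,\ZZ/p^j)$ vanishes on some $p$-cover of $E$.

The map $B\to\ZZ/p$, $x\mapsto0$, $y\mapsto1$, unwraps the cone point, so its kernel is the product of $\ZZ$ and a free group. This kernel contains $[B,B]$ and embeds in its torsion-free pro-$p$ completion. Hence there is a $p$-cover $S'\to S$ with two properties: $S'$ is the product of a bounded surface and a circle, and each component of the preimage of an added knot covers that knot with degree divisible by $p^j$. Let $E'\subset S'$ be the preimage of $E$.

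By the Thom isomorphism, $H^3(S,E;\ZZ/p^j)$ is the first cohomology of the union of the added knots. So it maps to zero in $H^3(S',E';\ZZ/p^j)$, and the pull-back of $\alpha$ to $E'$ extends over $S'$. Every class in $H^2(S',\ZZ/p^j)$ dies when the circle factor is unwrapped $p^j$ times. This proves the claim.

In particular $\alpha$ vanishes on $\pi_2E$, so it defines a central extension $\widetilde G$ of $G$ by $\ZZ/p^j$. This extension splits over a normal subgroup of $p$-power index. The normal core in $\widetilde G$ of the image of a splitting has $p$-power index and meets $\ZZ/p^j$ trivially. Therefore $\alpha$ comes from a finite $p$-quotient of $G$. The classes $\alpha$, for all $j$, separate the elements of $H_2E\otimes\ZZ_p$, so our map is injective. It is onto because $G$ is finitely presented.
\end{proof}

\section{\bf Infinite families of links with isomorphic $\widehat\pi_1$}

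In this section $p=2$, $u=[y^2,x]$ and $v=[y,x]$. Fix $m\geq4$ and put $k=m-3$. Add to $T(2,2p)\cup K$ zero-framed parallel copies $K_1,\dots,K_k$ of $K$. For an odd integer $q>0$, let $L_q$ be the $m$-component link obtained by replacing $K_k$ with its cable that winds $q$ times longitudinally and once meridionally. Let $G_q$ be the group of $L_q$.

\begin{Theorem}\label{th_four}
Let $q,q'$ be odd positive integers.
\begin{enumerate}
\item $\widehat G_q\cong\widehat G_{q'}$, and $L_q$, $L_{q'}$ have the same $\bar\mu$-invariants with the same indeterminacies.
\item $\ZZ_\infty G_q\cong\ZZ_\infty G_{q'}$ if and only if $q=q'$.
\end{enumerate}
\end{Theorem}

The exterior of $L_1$ is the union of $X$ and the product of a circle with a planar surface. Hence its group is
$$\Pi=G_1=\langle\Gamma,t_1,\dots,t_k\mid[t_i,\lambda]=1\rangle,$$
where $t_i$ is a meridian of $K_i$. The exterior of $L_q$ is the union of the exterior of $L_1$ and a cable space. The first homology of the cable space has a basis consisting of $\lambda$ and the meridian of the cable. In this basis the old meridian is $q$ times the new one, and the longitude of the cable is $q\lambda$. So abelianizing the group of the cable space gives an epimorphism $f_q:G_q\epi\Pi$. It takes the meridian--longitude pairs to
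\begin{equation}\label{eq_pairs}
(x,\ell_1),\ (y,\ell_2),\ (t_0,\lambda),\ \dots,\ (t_{k-1},\lambda),\ (t_k,\lambda^q),
\end{equation}
where $t_0$ is defined by $z=t_0t_1\cdots t_{k-1}t_k^q$.

\begin{Lemma}\label{lemma_fq}
The map $f_q$ induces isomorphisms on all $\nu_n$.
\end{Lemma}

\begin{proof}
By \eqref{eq_pairs}, $f_q$ is bijective on $H_1$, and its cokernel on $H_2$ is killed by $q$. So it is $2$-connected mod $2$. Since $\pi(\lambda)=1$, the map $\pi$ extends to
$$\pi':\Pi\longrightarrow H*F(z,t_1,\dots,t_k).$$
The composite $\pi'f_q$ is bijective on $H_1$ and has cokernel $\ZZ/2$ on $H_2$. So it is $2$-connected modulo every odd prime, and Lemma \ref{lemma_iso} applies.
\end{proof}

\begin{Lemma}\label{lemma_mu}
The $\bar\mu$-invariants of $L_q$ and their indeterminacies do not depend on $q$.
\end{Lemma}

\begin{proof}
Recall the definition from \cite{Milnor}. One represents the longitudes in $\nu_n$, for large $n$, by words in the meridians. The integers $\mu(I)$ are the coefficients of their Magnus expansions. The indeterminacy $\Delta(I)$ is the greatest common divisor of the $\mu(J)$, where $J$ runs over the cyclic permutations of proper subsequences of $I$, and $\bar\mu(I)$ is $\mu(I)$ modulo $\Delta(I)$.

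If the first or the second component is deleted, then $\pi'f_q$ induces a map to a free group that takes the remaining meridians to a basis and kills the longitudes. So $\bar\mu(I)=0$ and $\Delta(I)=0$ unless $I$ contains both $1$ and $2$. Also $\bar\mu(12)=2$. For the remaining sequences $\Delta(I)$ divides $2$, so only parities matter.

Let $w_1,w_2,w_3\in F(x,y,z)$ represent $\ell_1,\ell_2,\lambda$ in $\nu_n\Gamma$, and let $\mu(I)$ be their coefficients. By Lemma \ref{lemma_fq}, the longitudes of $L_q$ are represented by $w_1,w_2,w_3,\dots,w_3,w_3^q$ with $z=t_0\cdots t_{k-1}t_k^q$. Let $\mu_q(I)$ and $\Delta_q(I)$ refer to these words, and let $\bar I$ be obtained from $I$ by changing all indices greater than $3$ to $3$. Expanding the substitution, we see that $\mu_q(I)$ is a power of $q$ times $\mu(\bar I)$, modulo the ideal generated by the $\mu(\bar J)$ for the proper subsequences $J$ of $I$. By induction on the length, $\Delta_q(I)$ is even if and only if $\Delta(\bar I)$ is even, and in that case $\mu_q(I)\equiv\mu(\bar I)\pmod2$.
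\end{proof}

We control the automorphisms of $\widehat\Pi$ by means of linking numbers in a dihedral cover. Let
$$D=\langle x,y\mid x^8=y^2=(xy)^2=1\rangle,$$
a group of order $16$, and let $N$ be the kernel of the map $\Pi\to B\to D$ that kills $z,t_1,\dots,t_k$. Let $\widetilde S$ and $\widetilde X$ be the $D$-covers of $S$ and $X$.

The orbifold $S^2(8,2,2)$ has the sphere as its $D$-cover. Hence $\widetilde S$ is the product of a circle, with class $h$, and a planar surface with ten boundary components. Eight of the boundary tori have bases $e_j,h$, where
$$e_j=(y^2)^{x^j},\qquad 0\leq j\leq7,$$
and a ninth has basis $e_8=x^8,h$. Filling these nine along $e_0,\dots,e_8$ gives a solid torus. Filling the last torus along $e_\infty=h$ then gives $S^3$.

Thus $\widetilde X$ is the exterior of a link in $S^3$. Its components are indexed by $\{0,\dots,8,\infty\}\sqcup D$, where the components indexed by $g\in D$ are the lifts of $K$, with meridians $e_g=z^g$ and (possibly twisted) longitudes $\lambda^g$. The meridians form a basis of $H_1\widetilde X$, and we denote coordinates in this basis by subscripts. For distinct $j,j'\in\{0,\dots,8\}$ we have
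\begin{equation}\label{eq_lk}
\lk(j,j')=0,\qquad\lk(j,\infty)=1,\qquad\lk(g,j)=(\lambda^g)_j.
\end{equation}

On $e_0,\dots,e_7\in H_1\widetilde S$, the element $x$ acts by $j\mapsto j+1$ and $y$ acts by $j\mapsto-j$, modulo $8$. The class of $u$ is $e_1-e_0$, and $v=x^2$ in $D$. So the class of $[u,v]=u^{-1}u^v$ in $H_1\widetilde S$ is
\begin{equation}\label{eq_lambda}
e_0-e_1-e_2+e_3.
\end{equation}
The image of each $\lambda^g$ in $H_1\widetilde S$ is a cyclic shift of \eqref{eq_lambda}. Two proportional shifts are equal. Hence, for scalars $s,s'$,
\begin{equation}\label{eq_shift}
s(\lambda^g)_j=s'\lambda_j\ \text{ for }0\leq j\leq7\quad\Longrightarrow\quad s=s'.
\end{equation}

By \eqref{eq_lambda} we have $[u,v]\neq1$ in $B$. So Lemma \ref{lemma_good} shows that $H_2(\Pi^{(2)})$ is a free $\ZZ_2$-module with basis $x\wedge\ell_1$, $z\wedge\lambda$, $t_1\wedge\lambda,\dots,t_k\wedge\lambda$. Write $H_1\Pi=H\oplus V$, where $V$ has basis $z,t_1,\dots,t_k$. The linear map $a\mapsto a\wedge\lambda$ identifies $V\otimes\ZZ_2$ with $\Ker\,\kappa$. The image of $\kappa$ is spanned by $2x\wedge y$, so automorphisms of $\widehat\Pi$ preserve $H$. Their actions on $H_1\Pi/H$ and on $\Ker\,\kappa$ define two representations
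$$\rho:\Aut(\widehat\Pi)\to{\rm GL}(V),\qquad\rho':\Aut(\widehat\Pi)\to{\rm GL}(V\otimes\ZZ_2).$$

\begin{Lemma}\label{lemma_scalar}
If $\varphi\in\Aut(\widehat\Pi)$ preserves the subgroup $N^{(2)}$ of $\Pi^{(2)}$, then $\rho'(\varphi)$ is a scalar multiple of $\rho(\varphi)$.
\end{Lemma}

\begin{proof}
We use coefficients in $\QQ_2$. The group $N$ is the fundamental group of $\widetilde X$ with $k$ tori attached along each curve $\lambda^g$. So $H_1N=H_1\widetilde X\oplus T$, where $T$ has basis $t_i^g$. Every element of $H_2(N^{(2)})$ has the form
\begin{equation}\label{eq_xi}
\xi=\sum_jc_j\partial_j+\sum_{i,g}s_{ig}\,t_i^g\wedge\lambda^g,
\end{equation}
where the $\partial_j$ are the boundary tori of $\widetilde X$. Here $\kappa(\partial_j)=\sum_{j'\neq j}\lk(j,j')\,e_j\wedge e_{j'}$.

Let $w\in H_1N$ be the class of $\varphi(\lambda)$. It is non-zero because the class of $\lambda$ is. Let $a$ be one of $\varphi(z),\varphi(t_1),\dots,\varphi(t_k)$, and let $\alpha\in H_1N$ be its class. Since $a$ commutes with $\varphi(\lambda)$, we have $\alpha\wedge w=\kappa(\xi)$ for some $\xi$ as in \eqref{eq_xi}.

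We first determine $w$. As $\rho(\varphi)$ is invertible, we can choose $a$ so that the component $\alpha_T\in T$ has non-zero image in $H_1\Pi$. The $\Lambda^2T$-component of $\kappa(\xi)$ is zero, so $w_T$ is a multiple of $\alpha_T$. The class $w$ dies in $H_1\Pi$, hence so does $w_T$, and therefore $w_T=0$. Comparing the terms with $t_i^g$ gives $\alpha_{ig}w=s_{ig}\lambda^g$. Thus $w$ is a multiple of some $\lambda^g$. Inner automorphisms lie in the kernels of $\rho$ and $\rho'$, so we may assume that $w=c\lambda$ with $c\neq0$.

Now let $a$ be any of the $k+1$ elements, and write $\xi=c^{-1}\,a\wedge\varphi(\lambda)$ in the form \eqref{eq_xi}. Then $\kappa(\xi)=\alpha\wedge\lambda$. The terms with $t_i^g$ give $\alpha_{ig}\lambda=s_{ig}\lambda^g$, so $s_{ig}=\alpha_{ig}$ by \eqref{eq_shift}. The other terms give
\begin{equation}\label{eq_main}
(c_j-c_{j'})\,\lk(j,j')=\alpha_j\lambda_{j'}-\alpha_{j'}\lambda_j
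\end{equation}
for all pairs of distinct components. Since $\sum\partial_j=0$, we may assume that $c_\infty=0$. We apply \eqref{eq_main} to three kinds of pairs, using \eqref{eq_lk}.

The pairs in $\{0,\dots,8\}$ show that $(\alpha_0,\dots,\alpha_8)$ is a multiple of $(\lambda_0,\dots,\lambda_8)$. Subtracting a multiple of $\lambda$ from $\alpha$ changes neither $\alpha\wedge\lambda$ nor the image $\bar\alpha$ of $\alpha$ in $H_1\Pi$. So we may assume that $\alpha_0=\dots=\alpha_8=0$.

Since $\lambda_\infty=0$, the pairs $(j,\infty)$ give $c_j=-\alpha_\infty\lambda_j$ for $0\leq j\leq8$.

The pairs $(g,j)$ now give
$$(c_g+\alpha_\infty\lambda_j)(\lambda^g)_j=\alpha_g\lambda_j.$$
Let $g$ be the identity of $D$, and take $j=0$ and $j=1$, where $\lambda_j=1$ and $\lambda_j=-1$. We get $c_g+\alpha_\infty=\alpha_g=c_g-\alpha_\infty$. Hence $\alpha_\infty=0$ and $c_0=\dots=c_8=0$. By \eqref{eq_shift} it follows that $c_g=\alpha_g$ for all $g\in D$.

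Therefore $\bar\alpha=\sum\alpha_gz+\sum\alpha_{ig}t_i$, and the image of $\xi$ in $H_2(\Pi^{(2)})$ is $\bar\alpha\wedge\lambda$. This says that $\rho'(\varphi)=c\rho(\varphi)$.
\end{proof}

\subsection*{Proof of Theorem \ref{th_four}}
Part (1) follows from Lemmas \ref{lemma_fq} and \ref{lemma_mu}.

Suppose that $\ZZ_\infty G_q\cong\ZZ_\infty G_{q'}$. Let $V_q\subseteq V$ be the subgroup of index $q$ spanned by $z,t_1,\dots,t_{k-1},qt_k$. By \eqref{eq_pairs}, the image of $H_2G_q$ in $H_2(\Pi^{(2)})$ meets $\Ker\,\kappa$ in $V_q\wedge\lambda$. So Corollary \ref{cor_lattice} gives $\varphi\in\Aut(\widehat\Pi)$ with $\rho'(\varphi)V_q=V_{q'}$. Put $U=\rho(\varphi)^{-1}\rho'(\varphi)$. Then $UV_q$ is a subgroup of index $q'$ in $V$.

Let $\mathcal A$ consist of the automorphisms of $\widehat\Pi$ that preserve each of the finitely many open subgroups of index $16$ in $\Pi^{(2)}$. It is a normal subgroup of finite index. Consider the automorphism of $\Pi$ that sends $t_i$ to $t_iz$ and fixes $\Gamma$ and the other $t_j$. Some power $\psi$ of it lies in $\mathcal A$. We have $\rho(\psi)=1+eE_i$ with $e>0$, where $E_i(a)=t_i^*(a)z$ and $t_i^*$ is the $t_i$-coordinate.

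Apply Lemma \ref{lemma_scalar} to $\psi$ and $\varphi\psi\varphi^{-1}$. It shows that $U\rho(\psi)U^{-1}$ is proportional to $\rho(\psi)$. Both are unipotent, so they are equal. Hence $U$ commutes with every $E_i$. This means that $Uz=cz$ and $t_i^*U=ct_i^*$ for one scalar $c$, and so $\det U=c^{k+1}$. Since $Uz\in V$, the scalar $c$ is an integer. Thus $q'=|c|^{k+1}q$ is divisible by $q$. By symmetry $q=q'$. $\square$

\section{\bf Links with three components}

Let $P$ be a set of $r\geq2$ primes, each at least $7$, and let $d$ be their product.

\begin{Theorem}\label{th_three}
There are $3$-component links $L_\varepsilon$ in $S^3$, indexed by $\varepsilon\in\{\pm1\}^P$, whose groups $G_\varepsilon$ have the following properties.
\begin{enumerate}
\item All the groups $\widehat G_\varepsilon$ are isomorphic.
\item If $\ZZ_\infty G_\varepsilon\cong\ZZ_\infty G_{\varepsilon'}$, then $\varepsilon'=\pm\varepsilon$.
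\end{enumerate}
In particular, at least $2^{r-1}$ different groups $\ZZ_\infty G_\varepsilon$ occur.
\end{Theorem}

The construction is in the spirit of Zabrodsky's mixing of homotopy types. We take one building block for each prime, reverse the orientations of some of them, and combine them over $Q$. To return from groups to links we use the following lemma. Its proof is the surgery argument of Johnson and Livingston \cite{JL}; see also \cite{KL}.

\begin{Lemma}\label{lemma_real}
Let $\Pi$ be a finitely generated group with commuting pairs $(\mu_i,\lambda_i)$, $1\leq i\leq m$. Suppose that the $\mu_i$ normally generate $\Pi$ and that $\sum\mu_i\wedge\lambda_i=0$. Then the group of some $m$-component link in $S^3$ maps onto $\Pi$ so that the $i$-th meridian goes to a conjugate of $\mu_i$ and the $i$-th boundary torus goes to $\mu_i\wedge\lambda_i$.
\end{Lemma}

\begin{proof}
The oriented bordism group $\Omega_2(B\Pi)$ equals $H_2\Pi$. So the $m$ tori together bound a connected oriented $3$-manifold $W$ over $B\Pi$. After connected sums with copies of $S^1\times S^2$, the map $\pi_1W\to\Pi$ is onto. Filling along the curves $\mu_i$ presents $W$ as the exterior of a link $L$ in a closed manifold $M$.

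Choose a framed link $J\subset W$ on which surgery turns $M$ into $S^3$. An isotopy of $J$ in $M$ across $L$ can multiply the class of a component of $J$ by any conjugate of $\mu_i^{\pm1}$. So we may assume that all components of $J$ are trivial in $\Pi$. Then the map to $B\Pi$ extends over the result of the surgery on $W$, and remains onto on $\pi_1$. The image of $L$ in $S^3$ is the required link.
\end{proof}

For $p\in P$ let $\Gamma_p$ be the group of Section \ref{sec_block} with $u=[x,y,x]$ and $v=[x,y,y]$. Let $\pi_p:\Gamma_p\epi Q$ be the map of Lemma \ref{lemma_pi}, and let $N_p$ be its kernel. Define $\Pi$ to be the fibre product of the groups $\Gamma_p$ over $Q$:
$$1\longrightarrow\prod_{p\in P}N_p\longrightarrow\Pi\longrightarrow Q\longrightarrow1.$$
Since $Q$ is finitely presented, each $N_p$ is finitely normally generated, and so $\Pi$ is finitely generated. By Lemma \ref{lemma_pi} and the Chinese remainder theorem, the transgression $H_2Q\to\bigoplus N_p/[N_p,\Gamma_p]$ is onto. Hence $H_1\Pi=H_1Q=H\oplus\ZZ z$. We write $z\in\Pi$ for the element with all coordinates equal to $z$, and $\lambda_p\in N_p\subset\Pi$ for the longitude $\lambda$ of $\Gamma_p$. These elements commute with each other.

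Write $H$ additively and put $a=x+y$. The peripheral subgroups $A_p^+=\langle x,\ell_1\rangle$ and $A_p^-=\langle y,\ell_2\rangle$ of $\Gamma_p$ map isomorphically onto $\langle x,pa\rangle$ and $\langle y,pa\rangle$. Let $A^\varepsilon\subset\Pi$ be the fibre product of the groups $A_p^{\varepsilon_p}$. It maps isomorphically onto the subgroup
$$\langle x+i_\varepsilon a,\ da\rangle\subset H$$
of index $d$, where $i_\varepsilon\equiv0\pmod p$ if $\varepsilon_p=1$, and $i_\varepsilon\equiv-1\pmod p$ if $\varepsilon_p=-1$. We orient all these groups by the orientation $x\wedge y$ of $H$, and denote their fundamental classes by square brackets. Then \eqref{eq_boundary} reads $[A_p^+]-[A_p^-]+z\wedge\lambda=0$. Put
$$\lambda_\varepsilon=\prod_{p\in P}\lambda_p^{\varepsilon_pd/p}.$$

\begin{Lemma}\label{lemma_sum}
We have $[A^\varepsilon]-[A^{-\varepsilon}]+z\wedge\lambda_\varepsilon=0$ in $H_2\Pi$.
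\end{Lemma}

\begin{proof}
We pass from $\varepsilon$ to $-\varepsilon$ by changing one sign at a time. So it is enough to prove that
\begin{equation}\label{eq_flip}
[A^\delta]-[A^{\delta'}]+(d/p)\,z\wedge\lambda_p=0
\end{equation}
whenever $\delta_p=1$, $\delta'_p=-1$, and $\delta,\delta'$ agree elsewhere.

Let $A'\subset\Pi'$ be the fibre products defined as above for the set $P\setminus\{p\}$ and these common signs. The image $H'$ of $A'$ has index $d/p$ in $H$. The kernel $Q'$ of the map $Q\to H/H'$ that kills $z$ is the free product of $H'$ and the groups $\langle z^g\rangle$, where $g$ runs over a transversal of $H'$ in $H$. Define a lift $\sigma:Q'\to\Pi'$ as follows. On $H'$ it is the inverse of $A'\to H'$, and it sends $z^g$ to $z^{\tilde g}$, where $\tilde g\in\Pi'$ is a lift of $g$. We obtain a homomorphism
$$({\rm id},\sigma\pi_p):\pi_p^{-1}(Q')\longrightarrow\Gamma_p\times_Q\Pi'=\Pi.$$

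Its source is the group of a $(d/p)$-fold cover of the link exterior with group $\Gamma_p$. Since $p$ is prime to $d/p$, this cover has a single boundary torus over each of $A_p^+$ and $A_p^-$. Their groups map isomorphically onto $A^\delta$ and $A^{\delta'}$. The other $d/p$ boundary tori map to conjugates of the pair $(z,\lambda_p)$. The boundary of the cover is null-homologous, which gives \eqref{eq_flip}.
\end{proof}

\begin{Lemma}\label{lemma_Leps}
There is a $3$-component link $L_\varepsilon$ and a map $f_\varepsilon:G_\varepsilon\to\Pi$ that induces isomorphisms on all $\nu_n$, such that the image of $H_2G_\varepsilon$ is generated by $[A^\varepsilon]$ and $z\wedge\lambda_\varepsilon$. Moreover, $\Pi^{(p)}\to\Gamma_p^{(p)}$ is an isomorphism for $p\in P$.
\end{Lemma}

\begin{proof}
Let $\mu_1\in A^\varepsilon$ lie over $x+i_\varepsilon a$. The number $i_{-\varepsilon}-i_\varepsilon$ is prime to $d$, so there are integers $b,c$ with $b(i_{-\varepsilon}-i_\varepsilon)+cd=1$. Let $\mu_2\in A^{-\varepsilon}$ lie over $b(x+i_{-\varepsilon}a)+cda$. Then $\mu_1,\mu_2,z$ form a basis of $H_1\Pi$.

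We claim that they normally generate $\Pi$. Let $C$ be the normal closure of $\mu_1$ and $z$, and let $C_p$ be its image in $\Gamma_p$. The group $\Gamma_p/C_p$ is the quotient of $B$ by a relation $xh^j=1$ or $y^{-1}h^j=1$. So it is generated by $xy$, and $C_p\supseteq[\Gamma_p,\Gamma_p]\supseteq N_p$. It follows that $[N_p,N_p]\subseteq[N_p,C]\subseteq C$. Thus the image of $\prod N_p$ in $\Pi/C$ is abelian, and the quotient by this image is a quotient of $H$. So $\Pi/C$ is metabelian. Its quotient by $\mu_2$ is also perfect, and is therefore trivial.

Complete $\mu_1$ to a positive basis of $A^\varepsilon$ and $\mu_2$ to a negative basis of $A^{-\varepsilon}$. By Lemma \ref{lemma_sum}, we can apply Lemma \ref{lemma_real} to these two pairs and $(z,\lambda_\varepsilon)$. This gives $L_\varepsilon$ and a map $f_\varepsilon$ that is bijective on $H_1$ and has the stated image on $H_2$.

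For $p\in P$ the composite $G_\varepsilon\to\Pi\to\Gamma_p$ has image $(d/p)H_2\Gamma_p$ on $H_2$, so it is $2$-connected mod $p$. The composite $G_\varepsilon\to\Pi\to Q$ has image $dH_2Q$, so it is $2$-connected modulo every other prime. Now apply Lemma \ref{lemma_iso}. The last claim follows because $G_\varepsilon^{(p)}$ maps isomorphically onto both $\Pi^{(p)}$ and $\Gamma_p^{(p)}$.
\end{proof}

\begin{Lemma}\label{lemma_det}
Let $p\in P$. The class $z\wedge\lambda$ has infinite order in $H_2(\Gamma_p^{(p)})$. If $\varphi\in\Aut(\widehat\Pi)$ multiplies it by $c=\pm1$, then $c$ is the determinant of $\varphi$ on $H_1\Pi$.
\end{Lemma}

\begin{proof}
The map $N_p/[N_p,\Gamma_p]\to\gamma_2B/\gamma_3B$ is onto, since $[x,y]\in N_p$. Both groups have order $p$, so it is bijective. As $u,v\in\gamma_3B$, we get $\tilde u,\tilde v\in[N_p,\Gamma_p]\subseteq\gamma_3\Gamma_p$. Hence $\lambda\in\gamma_6\Gamma_p$.

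Write $\Gamma_p^{(p)}=\mathcal F/\mathcal R$, where $\mathcal F$ is the free pro-$p$ group on $x,y,z$. Let $D_j\subseteq\mathcal F$ consist of the elements whose mod $p$ Magnus expansion is $1$ plus terms of degree at least $j$. The term of degree $j$ embeds $D_j/D_{j+1}$ in $W^{\otimes j}$, where $W=H_1\Pi\otimes\FF_p$ has basis $X,Y,Z$. Lift $\ell_1,\ell_2,\lambda$ to $\mathcal F$, with $\lambda\in D_6$. The group $H_2(\Gamma_p^{(p)})=\mathcal R/[\mathcal R,\mathcal F]$ is generated by $[x,\ell_1]$, $[y,\ell_2]$ and $[z,\lambda]$. So these elements generate $\mathcal R$ as a closed normal subgroup.

The relator of $B$ and its two longitudes lie in $D_p\subseteq D_7$. So after setting $z=1$ the elements $\ell_1,\ell_2$ lie in $D_7$, and the term $\omega\in W^{\otimes6}$ of $\lambda$ becomes
$$\omega_0=[[X,Y,X],[X,Y,Y]]\neq0.$$
In particular $[u,v]\neq1$ in $B$, and the first claim follows from Lemma \ref{lemma_good}.

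We use the following form of Milnor's cyclic symmetry.

\smallskip
$(*)$ {\it Let $v_i$ be a basis of a subspace $W'\subseteq W$. If $w_i\in W^{\otimes j}$ and $\sum[v_i,w_i]=0$, then all $w_i$ lie in $W'^{\otimes j}$.}
\smallskip

\noindent Indeed, the tensor $\sum v_iw_i=\sum w_iv_i$ lies in $W'\otimes W^{\otimes j}$ and is fixed by cyclic permutation of the factors, so it lies in $W'^{\otimes(j+1)}$.

Suppose that $\ell_1,\ell_2\in D_j$ with $j\leq5$, and let $w_1,w_2$ be their terms of degree $j$. Then $\mathcal R\subseteq D_{j+1}$, and \eqref{eq_boundary} gives $[X,w_1]+[Y,w_2]=0$. By $(*)$ the tensors $w_1,w_2$ do not involve $Z$. They vanish when $Z=0$, so they are zero. By induction $\ell_1,\ell_2\in D_6$ and $\mathcal R\subseteq D_7$.

We obtain a map $\mathcal R/[\mathcal R,\mathcal F]\to W^{\otimes7}$ that takes $z\wedge\lambda$ to $[Z,\omega]$. It commutes with $\varphi$, as one sees by lifting $\varphi$ to $\mathcal F$. Hence
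$$[\varphi Z,\varphi\omega]=c[Z,\omega].$$
If $Z$ and $\varphi Z$ were independent, then $(*)$ would make $\omega_0$ a multiple of the sixth power of a vector. This is impossible, since $\omega_0$ is non-zero and dies in the symmetric algebra. So $\varphi Z=sZ$ for a scalar $s$, and $(*)$ shows that $s\varphi\omega-c\omega$ is a multiple of $Z^6$.

The image of $\kappa$ is spanned by $p\,x\wedge y$, so $\varphi$ preserves $H$. Thus $s$ is the reduction of the sign by which $\varphi$ acts on $H_1\Pi/H=\ZZ$. Let $e=\pm1$ be the determinant of $\varphi$ on $H$. A linear substitution in $X,Y$ multiplies $\omega_0$ by the cube of its determinant. Setting $Z=0$, we get $c\equiv se^3=se\pmod p$. Since $p$ is odd, $c=se$.
\end{proof}

\subsection*{Proof of Theorem \ref{th_three}}
Part (1) follows from Lemma \ref{lemma_Leps}. Since $\kappa[A^\varepsilon]=d\,x\wedge y$, the elements of $f_{\varepsilon*}\LL(G_\varepsilon)$ killed by $\kappa$ at all primes form the cyclic group generated by $z\wedge\lambda_\varepsilon$. The $p$-component of this generator is $\varepsilon_p(d/p)\,z\wedge\lambda$ for $p\in P$. So this cyclic group is infinite by Lemma \ref{lemma_det}.

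Suppose that $\ZZ_\infty G_\varepsilon\cong\ZZ_\infty G_{\varepsilon'}$. By Corollary \ref{cor_lattice} there are $\varphi\in\Aut(\widehat\Pi)$ and $\eta=\pm1$ such that $\varphi_*(z\wedge\lambda_\varepsilon)=\eta\,z\wedge\lambda_{\varepsilon'}$. At each $p\in P$, the automorphism $\varphi$ multiplies $z\wedge\lambda$ by $\eta\varepsilon_p\varepsilon'_p$. By Lemma \ref{lemma_det} this sign does not depend on $p$. Hence $\varepsilon'=\pm\varepsilon$. $\square$

\section{\bf An infinite family of closed 3-manifolds}\label{sec_closed}

\begin{Theorem}\label{th_closed}
There are closed oriented $3$-manifolds $M_q$, indexed by the positive integers $q$ prime to $3$, with $H_1M_q\cong\ZZ\oplus(\ZZ/3)^3$ and the following properties.
\begin{enumerate}
\item All the groups $\widehat{\pi_1M_q}$ are isomorphic.
\item $\ZZ_\infty\pi_1M_q\cong\ZZ_\infty\pi_1M_{q'}$ if and only if $q=q'$.
\end{enumerate}
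\end{Theorem}

Let $\Sigma$ be a closed surface of genus $3$, let $W=H_1\Sigma$, and let $\sigma\in\Lambda^2W$ be the image of $[\Sigma]$. The Johnson homomorphism $\tau$ maps the Torelli group onto $\Lambda^3W/(\sigma\wedge W)$ and is equivariant under conjugation by mapping classes \cite{J1}. If $g$ is in the Torelli group and $T_g$ is its mapping torus, then $\tau(g)$ is represented, up to sign, by the image of $[T_g]$ in $H_3(W)=\Lambda^3W$ under a retraction $H_1T_g\to W$ \cite{J2}.

Choose a mapping class $f_0$ that acts on $W$ by a symplectic matrix $A$ with $A^2+A+1=0$, for instance by the sum of three $2\times2$ blocks of order $3$. Over $\QQ(\zeta)$, where $\zeta$ is a primitive cube root of unity, $W$ is the sum of two conjugate three-dimensional eigenspaces $E$ and $\bar E$. For $g$ in the Torelli group we have
$$\tau((gf_0)^3)=(1+A+A^2)\tau(g)+\tau(f_0^3).$$
The line $\Lambda^3E$ is fixed by $A$, while $\sigma\wedge W$ has no fixed vectors. So $1+A+A^2$ is rationally non-zero on the target of $\tau$. Hence we can choose $f=gf_0$ such that $\tau(f^3)$ has infinite order.

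Let $M$ be the mapping torus of $f$, and let $\Pi=\pi_1M$. Then $H_1\Pi\cong\ZZ\oplus(\ZZ/3)^3$, and $H_2\Pi=H_2M$ is generated by $[\Sigma]$.

\begin{Lemma}\label{lemma_closed}
The group $H_2(\Pi^{(3)})$ is a free $\ZZ_3$-module generated by $[\Sigma]$, and every $\varphi\in\Aut(\widehat\Pi)$ acts on it by $\pm1$.
\end{Lemma}

\begin{proof}
Let $N$ be the kernel of $\Pi\to\ZZ\to\ZZ/3$. It is the group of the mapping torus $\widetilde M$ of $f^3$. The transfer $H_2(\Pi^{(3)})\to H_2(N^{(3)})$ followed by $\kappa$ sends $[\Sigma]$ to $3\sigma$. This proves the first claim. Let $c\in\ZZ_3^\times$ be the scalar by which $\varphi$ acts.

On $H_1\Pi/{\rm torsion}=\ZZ$ the automorphism $\varphi$ acts by $\pm1$. So $\psi=\varphi^2$ preserves $N^{(3)}$ and commutes with the deck transformations on $H_1N\otimes\ZZ_3$. By naturality of the transfer, $\psi\sigma=c^2\sigma$.

The eigenspaces of a generating deck transformation on $H_1N\otimes\QQ(\zeta)$ are $E$, $\bar E$ and a line spanned by a rational vector $t$. The image $\Omega\in\Lambda^3H_1N$ of $[\widetilde M]$ is invariant. Its contraction with the class dual to the fibre is $\sigma$. So after rescaling $t$ we have
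$$\Omega=t\wedge\sigma+\Omega_E+\Omega_{\bar E},\qquad\Omega_E\in\Lambda^3E,\quad\Omega_{\bar E}\in\Lambda^3\bar E.$$
The sum $\Omega_E+\Omega_{\bar E}$ is non-zero by the choice of $f$. Its two terms are Galois conjugate, so both are non-zero.

Extend scalars to $\QQ_3(\zeta)$. Then $\psi$ preserves $E$ and $\bar E$; let $\delta$ and $\delta'$ be its determinants on them. It fixes $t$, because the line through $t$ maps isomorphically onto $H_1(\Pi,\QQ_3(\zeta))$. It also preserves the image of $\kappa$ for $N^{(3)}$. By Poincar\'e duality this image consists of the contractions of $\Omega$. Its intersection with $(t\wedge\bar E)\oplus\Lambda^2E$ consists of the contractions with elements of $E^*$. Since $\sigma\in E\wedge\bar E$ is non-degenerate and $\Omega_E\neq0$, this intersection is the graph of an isomorphism $\bar E\to\Lambda^2E$. The isomorphism commutes with $\psi$, so $\delta'=\delta^2$. In the same way $\delta=\delta'^2$, and hence $\delta^3=1$.

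The vector $\sigma\wedge\sigma\wedge\sigma$ spans $\Lambda^6(E\oplus\bar E)$. Therefore $c^6=\delta\delta'=\delta^3=1$. The only roots of unity in $\ZZ_3$ are $\pm1$.
\end{proof}

\subsection*{Proof of Theorem \ref{th_closed}}
We use a lemma of Turaev \cite[Lemma 2.2]{Turaev}; see also \cite{CO}. It states the following. Let $Y$ be a connected CW-complex with finitely generated $\pi_1Y$, and suppose that the cap product with $\theta\in H_3Y$ maps the torsion subgroup of $H^2Y$ isomorphically onto that of $H_1Y$. Then $\theta$ is the image of the fundamental class of a closed oriented $3$-manifold under a map that is bijective on $H_1$.

Since $q$ is prime to $3$, the lemma applies to $Y=M$ and $\theta=q[M]$. We get a connected manifold $M_q$ and a map $M_q\to M$ of degree $q$ that is bijective on $H_1$. By Poincar\'e duality its image on $H_2$ is generated by $q[\Sigma]$. So $\pi_1M_q\to\Pi$ is $2$-connected mod $3$. Its composite with $\Pi\to\ZZ$ is $2$-connected modulo every other prime. Lemma \ref{lemma_iso} gives (1).

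If $\ZZ_\infty\pi_1M_q\cong\ZZ_\infty\pi_1M_{q'}$, then by Corollary \ref{cor_lattice} an automorphism of $\widehat\Pi$ maps $\ZZ q[\Sigma]$ onto $\ZZ q'[\Sigma]$ in $H_2(\Pi^{(3)})$. Lemma \ref{lemma_closed} gives $q=q'$. $\square$

\begin{Remark}\label{rem_two}
The torus bundles $X_k$ give only two groups because their completions have many more automorphisms. Let $\mathcal N$ be the free pro-$2$ group of class two on $x,y$. By \cite[Cor.~4.7]{IM},
$$\ZZ_\infty\pi_1X_k\cong(\ZZ\ltimes_{a'_k}\mathcal N)/\langle[x,y]\rangle,$$
where $a'_k$ lifts the monodromy. If $kl\equiv\pm1\pmod8$, choose $\alpha\in\ZZ_2$ with $\alpha^2kl=\pm1$. The automorphism $x\mapsto x^{\alpha l}$, $y\mapsto y^{\alpha k}$ of $\mathcal N$ sends $[x,y]$ to $[x,y]^{\pm1}$. It conjugates $a'_k$ to $a'_l$ up to an automorphism that is trivial on the abelianization, and all such automorphisms of $\mathcal N$ are inner. Hence $\ZZ_\infty\pi_1X_k\cong\ZZ_\infty\pi_1X_l$, and the congruence condition in \cite[Th.~4.1]{IM} is sharp.
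\end{Remark}

\begin{thebibliography}{99}

\bibitem{BK} A. K. Bousfield, D. M. Kan. Homotopy limits, completions and localizations. Lecture Notes in Math. 304, Springer, 1972.

\bibitem{Casson} A. J. Casson. Link cobordism and Milnor's invariant. Bull. London Math. Soc. 7 (1975), 39--40.

\bibitem{CO} J. C. Cha, K. E. Orr. Transfinite Milnor invariants for 3-manifolds. {\tt arXiv:2002.03208}.

\bibitem{Dwyer} W. G. Dwyer. Homology, Massey products and maps between groups. J. Pure Appl. Algebra 6 (1975), 177--190.

\bibitem{IoM} V. Ionin, R. Mikhailov. On the hidden life of solvable groups. {\tt arXiv:2612.17903}.

\bibitem{IM} S. O. Ivanov, R. Mikhailov. Right exact group completion as a transfinite invariant of homology equivalence. {\tt arXiv:1909.10181}.

\bibitem{J1} D. Johnson. An abelian quotient of the mapping class group $\mathcal I_g$. Math. Ann. 249 (1980), 225--242.

\bibitem{J2} D. Johnson. A survey of the Torelli group. Contemp. Math. 20 (1983), 165--179.

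\bibitem{JL} D. Johnson, C. Livingston. Peripherally specified homomorphs of knot groups. Trans. Amer. Math. Soc. 311 (1989), 135--146.

\bibitem{KL} V. Kurlin, D. Lines. Peripherally specified homomorphs of link groups. {\tt arXiv:math/0509514}.

\bibitem{Labute} J. P. Labute. Alg\`ebres de Lie et pro-$p$-groupes d\'efinis par une seule relation. Invent. Math. 4 (1967), 142--158.

\bibitem{Mikhovich} A. Mikhovich. Adelic asphericity and one-relator pro-$p$ groups. {\tt arXiv:2610.26288}.

\bibitem{Milnor} J. Milnor. Isotopy of links. Algebraic Geometry and Topology, Princeton Univ. Press, 1957, 280--306.

\bibitem{Myers} R. Myers. Homology cobordisms, link concordances, and hyperbolic 3-manifolds. Trans. Amer. Math. Soc. 278 (1983), 271--288.

\bibitem{Serre} J.-P. Serre. Galois cohomology. Springer, 1997.

\bibitem{Stallings} J. Stallings. Homology and central series of groups. J. Algebra 2 (1965), 170--181.

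\bibitem{Turaev} V. G. Turaev. Nilpotent homotopy types of closed 3-manifolds. Topology (Leningrad, 1982), Lecture Notes in Math. 1060, Springer, 1984, 355--366.

\end{thebibliography}
\end{document}
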